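\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={6.5in,9in},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\X{\mathcal X}
\newcommand\G{\mathcal G}
\newcommand\A{\mathcal A}
\newcommand\N{\mathcal N}
\newcommand\Kh{\mathrm{Kh}'}
\newcommand\rKh{\overline{\mathrm{Kh}}{}'}
\newcommand\Vo{V_\circ}
\DeclareMathOperator{\tfib}{tfib}
\DeclareMathOperator{\cof}{cofib}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{A mutation-invariant odd Khovanov spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift the reduced odd Khovanov homology of a link to a finite spectrum, built from skeleta of orthants and the Seifert forms of saddle cobordisms. Its stable homotopy type is a link invariant which needs no basepoint and is unchanged by Conway mutation. It takes connected sums to smash products and mirror images to Spanier--Whitehead duals. The unreduced version splits into two copies of the reduced one.
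\end{abstract}

\maketitle

\section{Introduction}

In~\cite{ORS}, Ozsv\'ath, Rasmussen and Szab\'o place an exterior algebra at each vertex of the hypercube of resolutions of a link diagram, and prove that the homology $\Kh(L)$ of the resulting complex is a link invariant. This odd Khovanov homology has symmetries which the even theory lacks. It consists of two copies of a reduced group $\rKh(L)$, defined without a basepoint, and by a theorem of Bloom~\cite{Bloom} it is unchanged by Conway mutation. The even homology of links is mutation invariant over $\Z/2$ \cite{Bloom,Wehrli2}, but not over $\Z$ \cite{Wehrli1}.

Following the work of Lipshitz and Sarkar on the even theory~\cite{LS}, Sarkar, Scaduto and Stoffregen~\cite{SSS} lifted $\Kh(L)$ to a spectrum; see \cite{Schuetz,Rajapakse,Kar} for calculations. Their construction rests on the monomial basis of the exterior algebra, which is respected neither by the splitting nor by Bloom's isomorphism. Their reduced spectrum uses a basepoint, and the splitting is replaced by a cofibre sequence. To our knowledge, no Khovanov spectrum, even or odd, has been shown to be mutation invariant. Here we construct a different lift of odd Khovanov homology, for which the splitting and mutation invariance both hold.

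Links are oriented and nonempty. Diagrams of spectra are homotopy coherent, that is, functors of $\infty$-categories~\cite{Lurie}.

\subsection{Orthants and cobordisms}

For a finite set $C$, let $O(C)=[0,\infty)^C$, and let $O_k(C)$ be the set of points with at most $k$ nonzero coordinates. Its one-point compactification $O_k(C)^+$ has reduced cellular chain complex $\Lambda^{\le k}\Z^C$. The differential is, up to sign, contraction with the sum of coordinates $\Z^C\to\Z$. Write $\Vo(C)$ for the kernel of this sum. If $C\ne\emptyset$, the untruncated complex is exact and its cycles are $\Lambda^*\Vo(C)$. Therefore
\begin{equation}\label{eq:vertex}
\widetilde H_*(O_k(C)^+)=\Lambda^k\Vo(C),\qquad\text{concentrated in degree }k.
\end{equation}
When $C$ is the set of circles in a resolution, these are the groups of the reduced complex of \cite[Section~4]{ORS}.

By a \emph{cobordism} $W\colon C\to C'$ we mean a compact oriented surface in $\R^2\times[0,1]$, running between two collections of oriented circles, in which every component has an outgoing circle. If a component $w$ has genus $g$ and $q$ outgoing circles, put $d(w)=q-1+g$. The sum over all components is
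\[
d(W)=\tfrac12\bigl(|C'|-|C|-\chi(W)\bigr).
\]
It is additive under composition. It is $0$ for a birth or a merge, and $1$ for a split.

We view the boundary circles as elements of $H(W)=H_1(W;\R)$. The only relations among them say that, in each component, the incoming and outgoing circles have the same sum. The space $H(W)$ carries the symmetrized Seifert form
\[
\theta(\gamma,\delta)=\operatorname{lk}(\gamma,\delta^+)+\operatorname{lk}(\gamma,\delta^-),
\]
where $\delta^\pm$ are the two normal push-offs. A \emph{polarization} is a subspace $P\subset H(W)$ of the largest possible dimension on which $\theta$ is positive semidefinite. It contains the boundary circles (Lemma~\ref{lem:form}).

\begin{definition}\label{def:admissible}
Let $E=\R^e$ and $E'=\R^{e'}$, where $e=e'+d(W)$. An \emph{admissible map} over $W$ consists of a polarization $P$, linear maps $\alpha\colon\R^C\oplus E\to P^*$ and $r\colon E\to E'$, and a continuous map $\phi\colon O(C)\times E\to O(C')$ which is positively homogeneous of degree one. Let $\ell(f,y)\in\R^{C'}$ list the values of $\alpha(f,y)$ on the outgoing circles. We require the following, with inequalities read coordinatewise.
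\begin{itemize}
\item[(A1)] The value of $\alpha(f,y)$ on an incoming circle $a$ is $f_a$, and $(f,y)\mapsto(\alpha(f,y),ry)$ is an isomorphism $\R^C\oplus E\to P^*\oplus E'$.
\item[(A2)] If $f\ge0$, then $\ell(f,0)\ge0$.
\item[(A3)] $\phi\ge\ell$.
\item[(A4)] In each component $w$, the number of outgoing circles on which $\phi(f,y)$ is nonzero exceeds the number of incoming circles on which $f$ is nonzero by at most $d(w)$.
\item[(A5)] The map $\Phi(f,y)=(\phi(f,y),ry)$ vanishes only at the origin.
\end{itemize}
\end{definition}

We topologize the maps $\phi$ by uniform convergence on the unit sphere. By (A4) and (A5), an admissible map induces based maps
\[
(O_k(C)\times E)^+\longrightarrow(O_{k+d(W)}(C')\times E')^+,
\]
which depend on it continuously.

Polarizations are suggested by the work of Scaduto~\cite{Scaduto} and Daemi~\cite{Daemi}, where the signs of odd Khovanov homology arise from homology orientations of branched double covers. Here $\theta$ plays the role of the intersection form, and we retain the subspace $P$ itself as well as its orientation.

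\subsection{The hypercube of resolutions and other systems}

A \emph{system} over a finite poset $J$ assigns a cobordism $W_{uv}\colon C_u\to C_v$ to each interval $[u,v]$, with $W_{uu}$ a product. It also assigns, functorially, a homotopy class of maps $W_{u'v'}\to W_{uv}$ to each inclusion $[u',v']\subset[u,v]$. For $u\le v\le w$, we require the maps from $W_{uv}$ and $W_{vw}$ to $W_{uw}$ to come from some isotopy, rel boundary, of $W_{uv}\cup W_{vw}$ to $W_{uw}$. An \emph{isomorphism} of systems is a natural family of homotopy equivalences preserving $\theta$ and the orientations of the circles.

The main example is the hypercube $Q=\{0,1\}^n$ of a link diagram $D$ with $n$ crossings. Here $C_u$ is the resolution $D_u$, and $W_{uv}$ has a saddle at each crossing where $u$ and $v$ differ. We shade the complement in checkerboard fashion, leaving the unbounded region white, and orient everything as the boundary of the black region. The surface $W_{uv}$ is homotopy equivalent to the graph obtained by keeping its saddle crossings as four-valent vertices and resolving the others. The required maps are the quotient maps between these graphs.

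From now on the nerve of $J$ is assumed contractible. Since $d$ is additive, there are functions $k,e\colon J\to\Z$ with
\[
k(v)-k(u)=e(u)-e(v)=d(W_{uv}),
\]
each unique up to a constant. We call $k$ a \emph{weight}. For $e>0$, let $\G_e$ be the topological category whose objects are the elements of $J$, and whose morphisms $u\to v$ are the admissible maps over $W_{uv}$ with $E=\R^{e(u)}$ and $E'=\R^{e(v)}$. Composition is defined in Section~\ref{sec:assignments}.

\begin{definition}
A \emph{coherent edge assignment} is a homotopy coherent section of $\G_e\to J$, that is, a section of the induced map $N\G_e\to NJ$ of homotopy coherent nerves.
\end{definition}

\begin{lemma}\label{lem:assignment}
If $e$ is large enough, a coherent edge assignment exists and is unique up to homotopy.
\end{lemma}

\subsection{The spectrum}

A coherent edge assignment and a weight give a diagram of spectra on $J$,
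\[
X^k(u)=\Sigma^{-k(u)-e(u)}\,\Sigma^\infty\bigl(O_{k(u)}(C_u)\times\R^{e(u)}\bigr)^+.
\]
Note that $k+e$ is constant. By~\eqref{eq:vertex}, the homology of $X^k(u)$ is $\Lambda^{k(u)}\Vo(C_u)$, in degree zero.

Let $D$ have $n_+$ positive and $n_-$ negative crossings. Given $s\in\Z$, define a weight on its hypercube by
\begin{equation}\label{eq:weight}
s=(|D_u|-1)-2k(u)+|u|+n_+-2n_-,
\end{equation}
where $|D_u|$ is the number of circles and $|u|$ is the sum of the coordinates. Put
\[
\X^s(D)=\Sigma^{n_-}\tfib(X^k),
\]
where $\tfib$ is the total homotopy fibre of a cube. If $k$ is not integral, $\X^s(D)$ is zero.

Recall that a \emph{Conway mutation} removes a ball meeting the link in four symmetrically placed boundary points and reglues it after a half-turn fixing none of them. If necessary, the orientations of all strands in the ball are reversed.

\begin{theorem}\label{thm:main}
Let $D$ be a diagram of a link $L$. The finite spectra $\X^s(D)$ satisfy
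\[
H_{-m}(\X^s(D);\Z)\cong\rKh_{m,s}(L).
\]
Their stable homotopy types are independent of the diagram and of the coherent edge assignment, and are unchanged by Conway mutation of $L$.
\end{theorem}

We write $\X^s(L)$ for this invariant. Its Spanier--Whitehead dual has $\rKh(L)$ as cohomology, which is the convention of \cite{LS,SSS}. Taking homology recovers the invariance of $\rKh$, and hence of $\Kh$, together with Bloom's theorem. The following further properties are proved in Section~\ref{sec:properties}.

\begin{prop}\label{prop:skein}
Let $L_0$ and $L_1$ be the resolutions of $L$ at a crossing. Up to suspensions and shifts of $s$, there is a cofibre sequence $\X(L)\to\X(L_0)\to\X(L_1)$.
\end{prop}

\begin{prop}\label{prop:sum}
For a connected sum along any pair of components,
\[
\X^s(L_1\#L_2)\simeq\bigvee_{s_1+s_2=s}\X^{s_1}(L_1)\wedge\X^{s_2}(L_2).
\]
\end{prop}

If we use $O_k^+/O_{k-1}^+$ in place of $O_k^+$, and $|D_u|$ in place of $|D_u|-1$ in~\eqref{eq:weight}, we obtain an unreduced spectrum $\widehat\X^s(D)$.

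\begin{prop}\label{prop:split}
There is an equivalence $\widehat\X^s(D)\simeq\X^{s-1}(L)\vee\X^{s+1}(L)$. In particular, $\widehat\X$ is a mutation-invariant lift of $\Kh(L)$.
\end{prop}

\begin{prop}\label{prop:mirror}
If $\overline L$ is the mirror of $L$, then $\X^{-s}(\overline L)$ is Spanier--Whitehead dual to $\X^s(L)$.
\end{prop}

The even counterparts of Propositions~\ref{prop:sum} and~\ref{prop:mirror} are due to Lawson, Lipshitz and Sarkar~\cite{LLS}.

In general $\X(L)$ is not a wedge of Moore spectra: every Steenrod square acts nontrivially for some knot (Proposition~\ref{prop:squares}). We do not compare $\X$ with the spectrum of~\cite{SSS}, and we leave the following open.

\begin{question}
Are there links with isomorphic odd Khovanov homology but different spectra $\X$? Does the functoriality up to sign proved by Migdail and Wehrli~\cite{MW} lift to $\X$?
\end{question}

In Section~\ref{sec:assignments} we prove Lemma~\ref{lem:assignment} and compute the homology of $\X$. Section~\ref{sec:invariance} treats the Reidemeister moves and Section~\ref{sec:mutation} treats mutation, completing the proof of Theorem~\ref{thm:main}. Section~\ref{sec:properties} proves the propositions above, and Section~\ref{sec:calculations} contains examples.

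\section{Existence and uniqueness of coherent edge assignments}\label{sec:assignments}

We first show that the admissible maps over a cobordism form a space equivalent to a general linear group. Lemma~\ref{lem:assignment} will then follow from the contractibility of $J$, just as the existence of signs follows from the contractibility of the cube in~\cite{ORS}.

\begin{lemma}\label{lem:form}
Let $W\colon C\to C'$ have total genus $g$. The radical of $\theta$ is spanned by the boundary circles, and the quotient has signature $(g,g)$. Thus a polarization contains the boundary circles and has dimension $|C|+d(W)$.
\end{lemma}

\begin{proof}
Cap off $W$ by disjoint discs above and below, obtaining a closed surface $\widehat W\subset\R^3$. The form $\theta$ is pulled back from $H(\widehat W)$, which is the quotient of $H(W)$ by the boundary circles. On $H_1(\widehat W;\Z)$ it agrees modulo two with the intersection form, so it is nondegenerate. The surface $\widehat W$ bounds a compact region, and the classes which die in that region form an isotropic subspace of half the dimension. This gives the signature. The radical has dimension $|C|+|C'|-|\pi_0W|$, and adding $g$ gives $|C|+d(W)$.
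\end{proof}

We can now define composition. Take admissible maps over $W_1\colon C\to C'$ and $W_2\colon C'\to C''$, and let $W=W_1\cup W_2$. Since every component of $W_2$ has an outgoing circle, $\R^{C'}$ injects into $H(W_2)$. By Mayer--Vietoris it is the kernel of $H(W_1)\oplus H(W_2)\to H(W)$. The images of the two summands are orthogonal, because their cycles are separated by a plane. So the image $P$ of $P_1\oplus P_2$ is positive semidefinite of dimension $|C|+d(W)$, and is a polarization. A functional on $P$ is a pair of functionals on $P_1$ and $P_2$ which agree on $C'$. Put
\[
\alpha(f,y)=\bigl(\alpha_1(f,y),\,\alpha_2(\ell_1(f,y),r_1y)\bigr),\qquad r=r_2r_1,\qquad\Phi=\Phi_2\Phi_1.
\]
The map $(\alpha,r)$ is injective, so (A1) holds by counting dimensions. We have $\ell(f,y)=\ell_2(\ell_1(f,y),r_1y)$, which gives (A2). By (A2), $\ell_2$ is monotone in its first variable, so
\[
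\phi_2(\phi_1,r_1y)\ge\ell_2(\phi_1,r_1y)\ge\ell_2(\ell_1,r_1y).
\]
This is (A3). Condition (A4) follows from the additivity of $d$, and (A5) is clear. In a system this composition is strictly associative, with the evident identities over the products $W_{uu}$.

\begin{lemma}\label{lem:torsor}
The space of admissible maps over $W$ is nonempty. The group $GL(E)$ acts on it by precomposition, and every orbit map is a homotopy equivalence.
\end{lemma}

\begin{proof}
Fix linear data $(P,\alpha,r)$ satisfying (A1) and (A2). The relations among the boundary circles give, for each component $w$,
\begin{equation}\label{eq:conservation}
\sum_{b\text{ outgoing in }w}\ell(f,y)_b=\sum_{a\text{ incoming in }w}f_a.
\end{equation}
Define
\[
\phi^0(f,y)_b=\begin{cases}\max(\ell(f,y)_b,0)&\text{if $b$ lies on a component of genus zero,}\\
\max(\ell(f,y)_b,0)+|y|&\text{otherwise.}\end{cases}
\]
We claim that $\phi^0$ is admissible. Condition (A4) is vacuous unless $w$ has genus zero and $f$ vanishes on its incoming circles. In that case it asks that some outgoing coordinate vanish, which follows from~\eqref{eq:conservation}. For (A5), suppose that $\phi^0(f,y)=0$ and $ry=0$. Then $\ell\le0$ and $f\ge0$, so~\eqref{eq:conservation} gives $f=0$ and $\ell=0$. If $W$ has positive genus, then $y=0$ by the definition of $\phi^0$. Otherwise $P$ is spanned by boundary circles, so $\alpha(f,y)=0$, and $y=0$ by (A1).

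Let $\phi$ be any admissible map with these linear data, and consider $(1-t)\phi+t\phi^0$ for $0\le t\le1$. It satisfies (A3). On a component of genus zero we have $\phi\ge\phi^0\ge0$, so its support there lies in that of $\phi$. This gives (A4). For $t>0$ it can vanish only where $\phi^0$ does, which gives (A5). Hence forgetting $\phi$ is a homotopy equivalence.

It remains to describe the linear data. Write $H(W)$ as the orthogonal sum of its radical, a positive definite space $H_+$ and a negative definite space $H_-$. A polarization is the sum of the radical and the graph of a map $H_+\to H_-$ of norm at most one. Such maps form a convex set, and projection identifies all polarizations with one another, fixing the boundary circles. The restriction of $\alpha$ to $\R^C$ then ranges over a fixed convex set. This set is nonempty, since we may let $\ell(\,\cdot\,,0)$ send each incoming circle to an outgoing circle of the same component. The rest of the data is an arbitrary isomorphism
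\begin{equation}\label{eq:frame}
E\longrightarrow(P/\R^C)^*\oplus E',\qquad y\mapsto(\alpha(0,y),ry),
\end{equation}
and $GL(E)$ acts simply transitively on these.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:assignment}]
Composition with a morphism $v\to w$ is a $GL(e(u))$-equivariant map $\G_e(u,v)\to\G_e(u,w)$. By Lemma~\ref{lem:torsor} it is a homotopy equivalence. Thus every morphism of $\G_e$ is Cartesian over $J$, and every arrow of $J$ lifts. So $N\G_e\to NJ$ is a right fibration \cite[2.4.1.10, 2.4.2.4]{Lurie}, and its space of sections is the homotopy limit of its fibres \cite[3.3.3.4]{Lurie}.

By Lemma~\ref{lem:torsor}, the fibre over $u$ is $BGL(e(u))$. By~\eqref{eq:frame}, the transport maps $BGL(e(v))\to BGL(e(u))$ are the usual stabilizations. Let $n$ be the dimension of the order complex of $J$. By obstruction theory, the set of components of the homotopy limit does not change if we kill the homotopy groups of the fibres above degree $n+1$. For large $e$, all transport maps then become equivalences. As $J$ is contractible, the homotopy limit becomes a single truncated fibre, which is nonempty and connected.
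\end{proof}

\begin{lemma}\label{lem:formal}
Up to equivalence, the diagram $X^k$ depends only on the isomorphism class of the system and on $k$. It is compatible with pullback along maps of contractible posets. For the disjoint union of systems over $J_1$ and $J_2$, placed side by side, there is a map of diagrams on $J_1\times J_2$,
\begin{equation}\label{eq:product}
X_1^{k_1}\wedge X_2^{k_2}\longrightarrow X^{k_1+k_2},
\end{equation}
which induces the wedge product on homology.
\end{lemma}

\begin{proof}
Taking the product with the identity of $\R$ defines a functor $\G_e\to\G_{e+1}$. It suspends all our spaces and so does not change $X^k$. The first claim now follows from Lemma~\ref{lem:assignment}. Coherent edge assignments pull back, which gives the second. The product of two admissible maps is admissible, with polarization $P_1\oplus P_2$. So we may use a product assignment on $J_1\times J_2$, and~\eqref{eq:product} is induced by the inclusions $O_{k_1}(C_1)\times O_{k_2}(C_2)\subset O_{k_1+k_2}(C_1\sqcup C_2)$.
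\end{proof}

We next compute the maps on homology, orienting each $\R^e$ in the standard way. By Lemma~\ref{lem:torsor}, they depend only on the orientation class of~\eqref{eq:frame}.

If $d(W)=0$, each component has one outgoing circle, and $W$ defines a function $C\to C'$. The map $\phi^0$ adds coordinates along its fibres. So on homology we get the induced map of exterior algebras, multiplied by $\epsilon=\operatorname{sign}\det r$.

Suppose that $W$ splits $a$ into $a_1$ and $a_2$. Let $t(y)$ be the value of $\alpha(0,y)$ on $a_1$, and let $\epsilon$ be the sign of the determinant of $y\mapsto(t(y),ry)$. We may take
\[
\phi_{a_1}=f_a+\max(t,0),\qquad\phi_{a_2}=\max(-t,0),
\]
with the other coordinates unchanged. The $t$-line traverses the cellular cycle $a_1-a_2$. So the map on homology is $\lambda\mapsto\epsilon\,\tilde\lambda\wedge(a_1-a_2)$, where $\tilde\lambda$ is obtained by replacing $a$ with $a_1$.

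After reversing the order of the factors in every monomial, these are $\epsilon$ times the merge and split maps of~\cite{ORS}.

\begin{lemma}\label{lem:homology}
$H_{-m}(\X^s(D))\cong\rKh_{m,s}(L)$.
\end{lemma}

\begin{proof}
Choose arrows at the crossings, as in~\cite{ORS}; they order $a_1$ and $a_2$ at each split. Each vertex has homology in degree zero only. Hence $H_*(\X^s(D))$ is computed by the total complex of the commutative cube $H_0X^k$. Its edge maps are those of~\cite{ORS} multiplied by $\epsilon\epsilon_0$, where $\epsilon_0$ is a standard choice of signs with product $-1$ on every square. We check that $\epsilon\epsilon_0$ is an edge assignment in the sense of~\cite{ORS}.

On squares of type $A$ or $C$ the composite maps do not kill $1$, so commutativity forces the required parity. On the remaining squares, both routes split a circle and then rejoin it. Up to isotopy in $S^2$ there are two such configurations, types $X$ and $Y$, and reversing one arrow exchanges them. We must show that the product of $\epsilon$ around the square takes one value on all squares of type $X$ and the other on all squares of type $Y$.

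For such a square, $H(W)/\R^C$ is the first homology of a torus. The circles labelled $a_1$ in the two intermediate resolutions give a basis $\gamma_1,\gamma_2$ of isotropic vectors. Along the $i$th route $P/\R^C=\R\gamma_i$. The product of the two signs on that route is the sign of~\eqref{eq:frame}, when this line is oriented by $\gamma_i$. The coherent edge assignment provides a path between the two composites. Along it, the line $P/\R^C$ moves within the double cone on which $\theta$ is nonnegative. This carries the orientation $\gamma_1$ to the orientation $\theta(\gamma_1,\gamma_2)\gamma_2$. So the product of the four signs is the sign of $\theta(\gamma_1,\gamma_2)$.

This sign depends only on the configuration, since changing the shading negates both $\gamma_i$. Reversing one arrow negates just one of them. Thus $\epsilon\epsilon_0$ is an edge assignment of type $X$ or of type $Y$. Both types compute $\rKh(L)$; see~\cite{ORS}, and \cite[Theorem~2]{MW} for a corrected proof of this point.
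\end{proof}

\section{Topological invariance}\label{sec:invariance}

We follow the usual pattern of cancellations \cite{BarNatan,ORS}. The subcomplexes which occur there will be realized by adding a birth to the system. In this section $Q$ is the cube of crossings away from the move. Every poset is a product $J\times Q$, where $J$ has a greatest element, and we write $X(x)$ for the restriction of $X^k$ to $\{x\}\times Q$. All spectra are finite, so homology detects equivalences.

Two facts follow from the formulas of Section~\ref{sec:assignments}. Let $U$ be a small circle next to a circle $a\in C$.
\begin{itemize}
\item[(i)] The birth of $U$, followed by the merge of $U$ with $a$, induces an equivalence.
\item[(ii)] The split of $U$ off $a$, followed by the projection to the cofibre of the birth of $U$, is an equivalence.
\end{itemize}
For (ii), use $\Lambda^k\Vo(C\sqcup U)=\Lambda^k\Vo(C)\oplus\bigl(\Lambda^{k-1}\Vo(C)\wedge(a-U)\bigr)$.

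\begin{prop}\label{prop:RI}
Adding a positive kink to $D$ does not change $\X^s(D)$.
\end{prop}

\begin{proof}
The $0$-resolution of the kink has an extra circle $U$, and the edge $0\to1$ merges it. Adjoin an element $b<0$ whose edge is the birth of $U$. By (i), the fibre of $X(0)\to X(1)$ is equivalent to the cofibre of $X(b)\to X(0)$.

The system over $\{b<0\}\times Q$ is isomorphic to the disjoint union of a birth and the hypercube of $D$. With a product assignment, the map is therefore induced by the inclusions $O_k(C)\subset O_k(C\sqcup U)$. The quotient is $(O_{k-1}(C)\times(0,\infty))^+$, so the cofibre is the cube $X^{k-1}$ of $D$. In~\eqref{eq:weight}, the extra circle and the extra positive crossing account for this change of weight.
\end{proof}

\begin{prop}\label{prop:RII}
A Reidemeister move of Type II does not change $\X^s(D)$.
\end{prop}

\begin{proof}
Label the resolutions of the two new crossings so that $01$ is the original diagram and $10$ contains the small circle. The edge $00\to10$ splits this circle off, and $10\to11$ merges it. Adjoin its birth $b<10$.

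Let $Y$ be the left Kan extension of $X|_{\{b,11\}}$, restricted to the square. Its values at $00,10,01,11$ are $0,X(b),0,X(11)$, so $\tfib Y=0$ by (i). The cofibre of $Y\to X$ has values
\[
X(00),\quad X(10)/X(b),\quad X(01),\quad 0.
\]
Its edge $00\to10$ is an equivalence by (ii). So the total fibre of the square is $\Sigma^{-1}X(01)$, as a diagram on $Q$. The move raises each of $n_\pm$ by one. This cancels the desuspension and makes the weights agree.
\end{proof}

\begin{prop}\label{prop:RIII}
Let $\sigma_i$ be the braid generator whose $0$-resolution is the cup-cap tangle $t_i$. Replacing $\sigma_1\sigma_2\sigma_1$ by $\sigma_2\sigma_1\sigma_2$ does not change $\X^s(D)$.
\end{prop}

\begin{proof}
The resolutions of $\sigma_1\sigma_2\sigma_1$ are
\[
\begin{array}{c|ccc|ccc|c}
000&100&010&001&110&101&011&111\\ \hline
t_1t_2t_1&t_2t_1&t_1t_1&t_1t_2&t_1&t_2&t_1&\mathbf 1
\end{array}
\]
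The edge $000\to010$ splits off a small circle. Adjoin its birth $b<010$, so that the tangle at $b$ is $t_1$. Let $K=\{b,100,001,110,101,011,111\}$, and let $Y$ be the left Kan extension of $X|_K$, restricted to the cube. Then $Y(000)=0$ and $Y(010)=X(b)$, and $Y$ agrees with $X$ elsewhere. By (ii), the cofibre of $Y\to X$ has zero total fibre. Hence, as diagrams on $Q$,
\begin{equation}\label{eq:RIII}
\tfib X\simeq\tfib Y\simeq\Sigma^{-3}\cof\Bigl(\hocolim_{K\setminus\{111\}}X\to X(111)\Bigr).
\end{equation}

Let $K'$ be the poset $\{t_1t_2,t_2t_1\}<\{t_1,t_2\}<\mathbf 1$, and let $p\colon K\to K'$ record the tangle. Over every interval of $K$, the cobordism in the region of the move is a union of discs. There is one disc for each circle obtained by gluing the initial tangle to the final one. Such a cobordism is determined up to isotopy by these two tangles. Moreover, the whole cobordism is canonically homotopy equivalent to the graph outside the region, with two endpoints identified whenever they lie on the same disc. Thus the system over $K\times Q$ is isomorphic to the pullback of a system over $K'\times Q$ defined by the same rule.

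The map $p\colon K\setminus\{111\}\to K'\setminus\{\mathbf 1\}$ is homotopy cofinal. Indeed, the order complex of $\{x:p(x)\ge h\}$ is a point for $h=t_2$, a path with three vertices for $h=t_1$, and a path with five vertices in the other two cases. By Lemma~\ref{lem:formal}, the right side of~\eqref{eq:RIII} can therefore be computed over $K'$.

The same argument for $\sigma_2\sigma_1\sigma_2$ leads to the same system over $K'\times Q$. The numbers $n_\pm$ are unchanged, and the weights agree because they agree at $\mathbf 1$.
\end{proof}

The remaining moves of Types I and III are composites of these and moves of Type II. So $\X^s(L)$ is a link invariant.

\section{Mutation invariance}\label{sec:mutation}

We will write $\X$ as a tensor product of two modules, one for each side of a Conway sphere. The idea of such a formula is due to Khovanov~\cite{Khovanov}, and Lawson, Lipshitz and Sarkar~\cite{LLS2} proved one for the even spectrum. Mutation is studied through the algebra of four-ended tangles in~\cite{KWZ}. Since our reduced theory has no basepoint, the module of a tangle will be visibly unchanged by rotation.

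We first need to know that cobordisms of positive genus act by zero, coherently. Let $I$ be a set of intervals of $J$ which is closed under enlargement. Let $J/I$ be the category, enriched in pointed sets, with one nonzero morphism $u\to v$ if $u\le v$ and $[u,v]\notin I$, and none otherwise. A \emph{module} over it is an enriched functor to spectra. We use the fact that a weak equivalence of categories enriched in pointed simplicial sets induces an equivalence of their homotopy theories of modules \cite[Theorem~A.1.1]{SchwedeShipley}.

\begin{lemma}\label{lem:pointed}
Suppose that $W_{uv}$ has positive genus for every $[u,v]\in I$. Then $X^k$ has the structure of a $J/I$-module. Up to equivalence, it depends only on $I$, $k$ and the isomorphism class of the system. It is compatible with restriction to contractible subposets. The map~\eqref{eq:product} is a map of modules over $(J_1/I_1)\wedge(J_2/I_2)$.
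\end{lemma}

\begin{proof}
For $u\le v$, let $\A(u,v)$ be the space of all based maps
\[
(O(C_u)\times\R^{e(u)})^+\longrightarrow(O(C_v)\times\R^{e(v)})^+
\]
which satisfy (A4) wherever their value is finite. For other pairs let it be a point. This is a category enriched in pointed spaces, and the action of $\G_e$ on the spaces defining $X^k$ factors through it.

If $[u,v]\in I$, choose a component of $W_{uv}$ of positive genus. Condition (A4) is vacuous there. Adding $t\in[0,\infty]$ to its outgoing coordinates thus contracts $\A(u,v)$ to its basepoint.

Pass to singular simplicial sets. For any pointed category with objects $J$ and nonzero morphisms only over intervals, write $/I$ for the result of replacing the morphism spaces over $I$ by points. A coherent edge assignment is a simplicial functor $\widetilde J\to\G_e$, where $\widetilde J=\mathfrak C[NJ]$ is the standard resolution of $J$. We obtain a zigzag
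\[
J/I\xleftarrow{\ \simeq\ }\widetilde J_+/I\longrightarrow\A/I\xleftarrow{\ \simeq\ }\A,
\]
along which we transport the $\A$-module $X^k$.

The zigzag is compatible with restriction and with increasing $e$. A homotopy between two assignments is an assignment over $J\times\{0<1\}$, and applying the construction to it shows that the two modules are equivalent. For a product assignment, the functors $\widetilde{J_1\times J_2}\to\widetilde J_1\times\widetilde J_2$ and $\A_1\wedge\A_2\to\A$ are compatible with the zigzags. As~\eqref{eq:product} is a map of $\A_1\wedge\A_2$-modules, the last claim follows.
\end{proof}

Now let $D=T\cup T'$, where $T$ and $T'$ lie in the left and right half-planes and meet in four points. Let $Q$ and $Q'$ be their cubes. For $i\in\Z$, let $b_i$ alternate between the two crossingless matchings of the four points. For $i\le j$, let $B_{ij}$ be the sequence of saddles $b_i\to b_{i+1}\to\dots\to b_j$. We restrict the indices to a long finite interval $Z$ centred at $0$. Let $\N$ be the quotient of $Z$ by the intervals of length at least three.

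Closing off $T$ with the $b_i$ gives a system $T_u\cup b_i$ over $Q\times Z$. Along $Z$, the saddles alternately merge and split the circles through the four points. Any three consecutive saddles include a split followed by a merge of the same two circles, and so have positive genus. Given a weight $k_1$, Lemma~\ref{lem:pointed} therefore produces a cube of $\N$-modules $N_T$, indexed by $Q$.

In the same way, reading the saddles backwards gives a system $b_j\cup T'_{u'}$ over $Q'\times Z^{\mathrm{op}}$. With a weight $k_2$, it produces a cube of $\N^{\mathrm{op}}$-modules $N'_{T'}$.

Let $M=\{(i,j):i\le j\}\subset Z\times Z^{\mathrm{op}}$. This poset has a least element and is closed downwards. Adjoin a greatest element $\infty$. We extend the disjoint union of the two systems from $Q\times Q'\times M$ to $Q\times Q'\times(M\cup\{\infty\})$, placing the hypercube of $D$ at $\infty$. The cobordism
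\[
(T_u\cup b_i)\sqcup(b_j\cup T'_{u'})\longrightarrow T_v\cup T'_{v'}
\]
consists of the saddles of $T$ and $T'$, together with $B_{ij}$ bent into an arch whose feet are $b_i$ and $b_j$. Up to homotopy it is the union of the graphs for $T$ and $T'$ with $B_{ij}$, whose four vertical edges are collapsed to the four common points. The structure maps come from the quotient maps of graphs and the inclusions among the $B_{ij}$, so they are functorial.

Extend the weight~\eqref{eq:weight} to this system, and choose $k_1$ and $k_2$ so that it equals $k_1+k_2$ over $M$. We keep their values at the index $0$ fixed when we enlarge $Z$.

\begin{prop}\label{prop:gluing}
For $Z$ long enough, the cube $X^k$ of $D$ is equivalent to the derived tensor product $N'_{T'}\otimes_\N N_T$, as a diagram on $Q\times Q'$.
\end{prop}

\begin{proof}
Let $I$ consist of the intervals from $(i,j)$ to $(i',j')$ with $i'-i\ge3$ or $j-j'\ge3$, and those from $(i,j)$ to $\infty$ with $j-i\ge3$, with arbitrary coordinates in $Q\times Q'$. This set is closed under enlargement, and its cobordisms have positive genus. Apply Lemma~\ref{lem:pointed}.

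In the quotient category, the morphisms from $(i,j)$ to $\infty$ form the bimodule $\N(i,j)$. The derived tensor product is the homotopy colimit of $N_T(i)\wedge N'_{T'}(j)$ weighted by this bimodule. The bimodule vanishes outside $M$, and $M$ is closed downwards, so only objects of $M$ enter the bar construction. The map~\eqref{eq:product}, followed by the module structure, thus gives a map
\[
N'_{T'}\otimes_\N N_T\longrightarrow X^k(\infty)
\]
of diagrams on $Q\times Q'$. We show that it is an isomorphism on homology at each vertex $(u,u')$.

The tangle $T_u$ consists of two arcs $x$ and $y$ and some closed circles. Let $\Lambda$ be the exterior algebra on the differences $a-x$, where $a$ runs over the closed circles. If $b_i$ closes $x$ and $y$ separately, then $\Lambda^*\Vo(T_u\cup b_i)=\Lambda\oplus\bigl(\Lambda\wedge(x-y)\bigr)$. Otherwise it is $\Lambda$. The weight $k_1(u,i)$ increases by one every two steps. So, for $Z$ long enough, each monomial $\lambda\in\Lambda$ determines a unique index $i(\lambda)$, far from the ends of $Z$, at which $x$ and $y$ are closed separately and $k_1=\deg\lambda$.

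By the formulas for merges and splits, $H_0N_T(u)$ is the direct sum over $\lambda$ of the modules
\[
\Z\lambda\xrightarrow{\ \pm1\ }\Z\lambda\xrightarrow{\ \pm1\ }\Z\,\lambda\wedge(x-y),
\]
supported at $i(\lambda)$, $i(\lambda)+1$ and $i(\lambda)+2$. Each is the free module on one generator at $i(\lambda)$. Hence there are no higher Tor groups, and the homology of the tensor product is
\[
\bigoplus_\lambda\ \lambda\otimes H_0N'_{T'}(u',i(\lambda)).
\]

For $i=i(\lambda)$, the cobordism from $(i,i)$ to $\infty$ consists of two merges. They absorb the closures of $x$ and $y$ into $b_i\cup T'_{u'}$, which is $T_u\cup T'_{u'}$ with the closed circles of $T_u$ erased. So our map is $\lambda\otimes\mu\mapsto\pm\lambda\wedge\mu$, where $\deg\lambda+\deg\mu=k(u,u')$. It is an isomorphism, because $\Vo(T_u\cup T'_{u'})$ is the direct sum of $\Vo(b_i\cup T'_{u'})$ and the span of the differences $a-x$.
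\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:formal} and~\ref{lem:homology} and Section~\ref{sec:invariance}, only mutation remains. The three involutions of a Conway sphere are conjugate by half twists. So a pair of mutants has diagrams $T\cup T'$ and $\rho T\cup T'$, where $\rho$ rotates a disc containing $T$ through $180^\circ$ in the plane; compare~\cite{Wehrli2}.

The rotation extends to $S^2$. We may draw the two matchings, and the saddle between them, symmetrically in the complementary disc. Then $\rho\times\mathrm{id}$ is an orientation-preserving diffeomorphism of $S^2\times[0,1]$ which carries the system $T_u\cup b_i$ to the system $\rho T_u\cup b_i$. It preserves the shading. It also preserves $\theta$, since linking numbers can be computed in $S^2\times[0,1]$. The two systems are thus isomorphic, and Lemma~\ref{lem:pointed} gives $N_T\simeq N_{\rho T}$ as cubes of $\N$-modules.

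The two diagrams have the same $n_\pm$, and corresponding resolutions have the same number of circles. So the same weights $k_1$ and $k_2$ serve for both. Proposition~\ref{prop:gluing} now identifies their cubes $X^k$, and hence their spectra.
\end{proof}

\section{Basic properties}\label{sec:properties}

\begin{proof}[Proof of Proposition~\ref{prop:skein}]
The total fibre of a cube is the fibre of a map between the total fibres of two opposite faces. By Lemma~\ref{lem:formal}, these faces are the cubes of $L_0$ and $L_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
Place diagrams $D_1$ and $D_2$ side by side, with the chosen components adjacent to the unbounded region. The saddle from $D_1\sqcup D_2$ to $D_1\#D_2$ gives a system over $Q_1\times Q_2\times\{0<1\}$. Composing~\eqref{eq:product} with this merge, we obtain a map of cubes
\begin{equation}\label{eq:sum}
\bigvee_{k_1+k_2=k}X_{D_1}^{k_1}\wedge X_{D_2}^{k_2}\longrightarrow X_{D_1\#D_2}^k.
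\end{equation}
At each vertex, the merge identifies $\Vo(C_1)\oplus\Vo(C_2)$ with $\Vo(C_1\#C_2)$. So~\eqref{eq:sum} is an equivalence. Take total fibres, and note that~\eqref{eq:weight} is additive under connected sum.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Let $U$ be a split unknot without crossings, and use an assignment for $D\sqcup U$ which is the identity on the coordinate of $U$. We have
\[
O_k(C\sqcup U)=O_k(C)\cup\bigl(O_{k-1}(C)\times[0,\infty)\bigr).
\]
So $O_k(C\sqcup U)^+$ is the mapping cone of $O_{k-1}(C)^+\subset O_k(C)^+$. Collapsing the cone commutes with the admissible maps, and gives $\widehat\X^s(D)\simeq\X^s(L\sqcup U)$.

Now $L\sqcup U=L\#(U\sqcup U)$. By~\eqref{eq:vertex}, $\X^s(U\sqcup U)$ is the sphere spectrum for $s=\pm1$ and zero otherwise. Apply Proposition~\ref{prop:sum}. The homology is $\Kh(L)$, by the splitting of that group in~\cite{ORS}.
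\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mirror}]
Cut $D$ open along an outer edge and place it in a half-plane, with its ends on the boundary line. Reflection in that line gives a diagram $\overline D$ of $\overline L$, whose resolution at $(1,\dots,1)-u$ is the reflection $\overline{D_u}$. We index its cube $\overline X$ by $u\in Q^{\mathrm{op}}$.

Restrict the hypercube of $D\#\overline D$ to the poset of pairs $(v,u)$ with $u\le v$. This poset has a greatest element. Adjoin a least element, carrying the empty set. The cobordism from $\emptyset$ to $D_v\#\overline{D_u}$ is the cut-open $W_{uv}$, bent into a U shape around the line. As before, the structure maps are the evident maps of graphs.

Use the weight which is zero at the least element, where the spectrum is then the sphere spectrum $\mathbb S$. At $(u,u)$ the weight is $|D_u|-1$. Put $k'(u)=|D_u|-1-k(u)$, and project to the corresponding summand of~\eqref{eq:sum}. We obtain coherent maps
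\[
\mathbb S\longrightarrow X^k(v)\wedge\overline X{}^{k'}(u)\qquad(u\le v).
\]
By the description of natural transformations as an end \cite[Proposition~5.1]{GHN}, this is a map of cubes from the Spanier--Whitehead dual of $\overline X{}^{k'}$ to $X^k$.

At $u=v$ the cobordism consists of a disc, bounded by the circle $a_0$ through the cut, and an annulus joining each other circle $a$ to its reflection $\bar a$. As for a split, each annulus contributes the cycle $a-\bar a$. So the homology class obtained is
\[
\pm\bigwedge_{a\ne a_0}\bigl((a-a_0)-(\bar a-a_0)\bigr).
\]
Its component in $\Lambda^k\otimes\Lambda^{k'}$ pairs each monomial with the complementary one, with coefficient $\pm1$. Our map of cubes is therefore an equivalence.

Duality exchanges total fibres and total cofibres, and for an $n$-cube these differ by $n=n_++n_-$ suspensions. Finally, $n_\pm(\overline D)=n_\mp(D)$, and~\eqref{eq:weight} assigns the grading $-s$ to $k'$.
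\end{proof}

\section{Calculations}\label{sec:calculations}

If $\rKh_{*,s}(L)$ is supported in one homological degree, then $\X^s(L)$ is a Moore spectrum. This applies to every $s$ when $L$ is a non-split alternating link~\cite{ORS}.

It also applies to the positive torus knot $8_{19}$ in the grading $s=12$. Here the reduced odd homology is a single $\Z/2$, in degree $m=4$ \cite{Shumakovitch,PS}. So $\X^{12}(8_{19})$ is a shift of the mod~$2$ Moore spectrum $\mathbb S/2$. Connected sums then give more complicated spectra, as they do for the even theory in~\cite{LLS}.

\begin{prop}\label{prop:squares}
Let $K_n$ be the connected sum of $n$ copies of $8_{19}$. Then $\mathrm{Sq}^n$ is nonzero on $H^*(\X^{12n}(K_n);\Z/2)$. Moreover, in any skein triple containing $K_6$, at least one of the other two links has a spectrum which is not a wedge of Moore spectra.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:sum}, a shift of $(\mathbb S/2)^{\wedge n}$ is a wedge summand of $\X^{12n}(K_n)$. By the Cartan formula, $\mathrm{Sq}^n$ takes its bottom class to its top class.

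For $n=6$, the operation $\mathrm{Sq}^4\mathrm{Sq}^2$ does the same, since $\binom62$ is odd. Both $\mathrm{Sq}^2$ and $\mathrm{Sq}^4$ vanish on a wedge of Moore spectra. So their composite vanishes on the third term of any cofibre sequence whose other two terms are such wedges. Now apply Proposition~\ref{prop:skein}.
\end{proof}

Even and odd Khovanov homology agree modulo two. Theorem~\ref{thm:main} therefore gives reduced Khovanov homology over $\Z/2$ the structure of a module over the Steenrod algebra, whose isomorphism class is invariant under isotopy and mutation. By Proposition~\ref{prop:squares}, each $\mathrm{Sq}^n$ acts nontrivially for some knot.

\begin{thebibliography}{99}

\bibitem{BarNatan} D.~Bar-Natan, \emph{On Khovanov's categorification of the Jones polynomial}, Algebr. Geom. Topol. \textbf{2} (2002).

\bibitem{Bloom} J.~Bloom, \emph{Odd Khovanov homology is mutation invariant}, Math. Res. Lett. \textbf{17} (2010).

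\bibitem{Daemi} A.~Daemi, \emph{Abelian gauge theory, knots and odd Khovanov homology}, preprint (2015).

\bibitem{GHN} D.~Gepner, R.~Haugseng and T.~Nikolaus, \emph{Lax colimits and free fibrations in $\infty$-categories}, Doc. Math. \textbf{22} (2017).

\bibitem{Kar} K.~Kar, \emph{Skein reduction and stabilization for the odd Khovanov spectra of $T(2,m)\sqcup T(2,n)$}, arXiv:2610.40245.

\bibitem{Khovanov} M.~Khovanov, \emph{A functor-valued invariant of tangles}, Algebr. Geom. Topol. \textbf{2} (2002).

\bibitem{KWZ} A.~Kotelskiy, L.~Watson and C.~Zibrowius, \emph{Immersed curves in Khovanov homology}, arXiv:1910.14584.

\bibitem{LLS} T.~Lawson, R.~Lipshitz and S.~Sarkar, \emph{Khovanov homotopy type, Burnside category and products}, Geom. Topol. \textbf{24} (2020).

\bibitem{LLS2} T.~Lawson, R.~Lipshitz and S.~Sarkar, \emph{Khovanov spectra for tangles}, J. Inst. Math. Jussieu \textbf{22} (2023).

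\bibitem{LS} R.~Lipshitz and S.~Sarkar, \emph{A Khovanov stable homotopy type}, J. Amer. Math. Soc. \textbf{27} (2014).

\bibitem{Lurie} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. \textbf{170}, Princeton University Press, 2009.

\bibitem{MW} J.~Migdail and S.~Wehrli, \emph{Functoriality of odd and generalized Khovanov homology in $\R^3\times I$}, arXiv:2410.23455.

\bibitem{ORS} P.~Ozsv\'ath, J.~Rasmussen and Z.~Szab\'o, \emph{Odd Khovanov homology}, Algebr. Geom. Topol. \textbf{13} (2013).

\bibitem{PS} K.~Putyra and A.~Shumakovitch, \emph{Knot invariants arising from homological operations on Khovanov homology}, J. Knot Theory Ramifications \textbf{25} (2016).

\bibitem{Rajapakse} A.~Rajapakse, \emph{On Steenrod squares for even and odd Khovanov homology}, preprint (2025).

\bibitem{SSS} S.~Sarkar, C.~Scaduto and M.~Stoffregen, \emph{An odd Khovanov homotopy type}, Adv. Math. \textbf{367} (2020).

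\bibitem{Scaduto} C.~Scaduto, \emph{Instantons and odd Khovanov homology}, J. Topol. \textbf{8} (2015).

\bibitem{Schuetz} D.~Sch\"utz, \emph{Two second Steenrod squares for odd Khovanov homology}, preprint (2022).

\bibitem{SchwedeShipley} S.~Schwede and B.~Shipley, \emph{Stable model categories are categories of modules}, Topology \textbf{42} (2003).

\bibitem{Shumakovitch} A.~Shumakovitch, \emph{Patterns in odd Khovanov homology}, J. Knot Theory Ramifications \textbf{20} (2011).

\bibitem{Wehrli1} S.~Wehrli, \emph{Khovanov homology and Conway mutation}, arXiv:math/0301312.

\bibitem{Wehrli2} S.~Wehrli, \emph{Mutation invariance of Khovanov homology over $\mathbb F_2$}, Quantum Topol. \textbf{1} (2010).

\end{thebibliography}

\end{document}
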